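# A short proof of the Fehér–Görbe theorem on the reduced Heisenberg double of SU(n,n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Görbe proved that Marshall's reduction of the Heisenberg double of $\mathrm{SU}(n,n)$ is symplectomorphic to $\mathbb C^\times\times\mathbb C^{n-1}$, through an explicit global cross-section. We give a short proof of the full statement that assumes no earlier result about this reduction or the Ruijsenaars systems. The range of the positions follows from eigenvalue interlacing. The reduced symplectic form follows from differentiating one matrix block and from the reality of one slice.

## 1. Introduction

Marshall [M] derived a Ruijsenaars-type system by reducing the Heisenberg double of $\mathrm{SU}(n,n)$, and found Darboux coordinates on a dense open part of the reduced space. Fehér and Görbe determined the whole space [FG, Theorem 3.6]. Their proof, reproduced in [G, §3.4], is the only one I know. It assembles results from [M], [FK1], [FK2] and [FG0], where most of the work is done.

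The theorem below is theirs. What is new is a proof that replaces the three laborious steps.

1. **The symplectic form.** The known proof relies on Marshall's calculation. That calculation expands four Maurer–Cartan forms, cancels terms using the constraint, and evaluates what remains on the explicit solutions. In Section 6 we never compute the factors $b_L,g_R$, and we never differentiate the explicit matrices $\theta,\zeta$.
2. **The range of the positions.** The known proof analyses a polynomial identity and must separately exclude coinciding positions. It merges arguments of [FK1] and [FK2], as in [FG0, Appendix B]. Here both conclusions come from one interlacing inequality.
3. **The constraint.** Reading one of the constraints from $K^{-1}$ removes the need to solve for, and then eliminate, the off-diagonal block of $b_L$.

Other ideas are retained, and are proved here in the form needed. The normal form is Marshall's. Characteristic polynomials and eigenvectors of a rank-one perturbation are used in [FK1, M]. The complex coordinates come from [R, FK1], and the injectivity argument from [FG]. The plan of Section 6, a torus action followed by a reality argument, has a precedent in [FM, Theorem 3.2]. That paper treats the dual coordinates for $\mathrm{SU}(2n)$ by means of Poisson brackets of auxiliary Hamiltonians.

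Besides the general reduction theorem that defines the reduced space, we quote two textbook facts.

* **Cartan decomposition** [K, Chapter VII]. Every element of $\mathrm U(n,n)$ has the form $k\left(\begin{smallmatrix}\Gamma&S\\S&\Gamma\end{smallmatrix}\right)k'$. Here $k,k'\in\mathrm U(n)\times\mathrm U(n)$, $S$ is diagonal with $S_1\ge\dots\ge S_n\ge0$, and $\Gamma=(1+S^2)^{1/2}$.
* **Interlacing** [HJ, §4.3]. Let $A$ be Hermitian and $y$ a vector. If $A$ and $A+yy^\dagger$ have decreasingly ordered eigenvalues $a_j$ and $a_j'$, then $a'_{j+1}\le a_j$.

## 2. The theorem

Fix $n\ge2$ and real numbers $u,v,x$ with $u+v\ne0$ and $x>0$. Put $t=e^{-x}$. Matrices of size $2n$ are written in $n\times n$ blocks, and $\mathrm U(n,n)$ is defined by $J=\operatorname{diag}(1,-1)$.

### The reduction

Let $B\subset\mathrm{SL}(2n,\mathbb C)$ be the group of upper triangular matrices with positive diagonal. Let $\mathrm{SL}(2n,\mathbb C)'$ be the open set of matrices admitting both factorizations
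$$K=g_Lb_R^{-1}=b_Lg_R^{-1},\qquad g_L,g_R\in\mathrm{SU}(n,n),\quad b_L,b_R\in B.$$
The factors are unique and depend smoothly on $K$. With $\beta_\bullet=db_\bullet\,b_\bullet^{-1}$ and $\gamma_\bullet=dg_\bullet\,g_\bullet^{-1}$, the Alekseev–Malkin symplectic form [AM] is
$$\omega=\tfrac12\operatorname{Im}\operatorname{tr}(\beta_L\wedge\gamma_L+\beta_R\wedge\gamma_R).$$

Let $\nu$ be the upper triangular $n\times n$ matrix with $\nu_{jj}=1$ and $\nu_{jk}=(1-t)t^{(j-k)/2}$ for $j<k$. A geometric sum gives $(\nu\nu^\dagger)_{jk}=\nu_{jk}+(1-t)t^{(j+k)/2}(t^{-n}-t^{-k})$ for $j\le k$. Hence
$$\nu\nu^\dagger=t+c\,ww^\dagger,\qquad c=t^{1-n}-t>0,\qquad w_j=\Big[\frac{1-t}{1-t^n}\,t^{j-1}\Big]^{1/2},\qquad |w|=1.\tag{1}$$

The constraint surface $Z$ consists of the $K\in\mathrm{SL}(2n,\mathbb C)'$ for which
$$b_L=\begin{pmatrix}e^u\nu&\chi\\0&e^{-u}\end{pmatrix},\qquad b_R^{-1}=\begin{pmatrix}e^{-v}&\alpha\\0&e^v\end{pmatrix}\qquad\text{for some }\chi,\alpha.\tag{2}$$
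Let $G_+=\mathrm S(\mathrm U(n)\times\mathrm U(n))$. Then $Z$ is a level set $\Phi_+^{-1}(\mu)$ of the equivariant Poisson–Lie momentum map for the action $K\mapsto\eta_LK\eta_R^{-1}$ of $G_+\times G_+$. The isotropy group $G_\mu$ consists of the pairs in $G_+\times G_+$ of the form
$$\eta_L=\operatorname{diag}(l_1,l_2),\qquad\eta_R=\operatorname{diag}(h_1,h_2),\qquad l_1w\in\mathbb Cw.\tag{3}$$
By (1), the last condition says that $l_1$ commutes with $\nu\nu^\dagger$. The subgroup $\mathbb Z_{2n}$ of pairs of equal scalars acts trivially.

The reduced space is $M=Z/G_\mu$, with projection $\pi\colon Z\to M$. The general reduction theorem [L] says the following. *If the compact group $G_\mu/\mathbb Z_{2n}$ acts freely on $Z$, then $\mu$ is a regular value, $M$ is a manifold, and $M$ has a unique symplectic form $\omega_M$ with $\pi^*\omega_M=\omega|_Z$.* We prove freeness below. Subtracting $\dim(G_+\times G_+)$ and $\dim G_\mu$ then gives
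$$\dim M=(8n^2-2)-(4n^2-2)-(4n^2-2n)=2n.$$

### The model

Let $\hat M=\mathbb C^\times\times\mathbb C^{n-1}$, with coordinates $z_0,z_1,\dots,z_{n-1}$ and symplectic form
$$\hat\omega=\frac{i\,dz_0\wedge d\bar z_0}{2|z_0|^2}+i\sum_{j=1}^{n-1}dz_j\wedge d\bar z_j.$$
Let $P=\{p\in\mathbb R^n:p_j-p_{j+1}\ge x/2\text{ for all }j<n\}$, with interior $P^\circ$. For $(p,e^{iq})\in P\times\mathbb T^n$ put
$$\sigma_j=\prod_{k>j}e^{iq_k}\quad(0\le j\le n),\qquad\sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_n),$$
$$z_0=e^{-p_1}\sigma_0,\qquad z_j=(p_j-p_{j+1}-x/2)^{1/2}\sigma_j\quad(1\le j<n).$$
This maps $P\times\mathbb T^n$ onto $\hat M$, and $p$ is a smooth function of $z$. It maps $P^\circ\times\mathbb T^n$ diffeomorphically onto a dense open set, on which
$$\hat\omega=-dp_1\wedge\sum_kdq_k+\sum_{j<k}(dp_j-dp_{j+1})\wedge dq_k=\sum_kdq_k\wedge dp_k.\tag{4}$$

We identify $p$ and $q$ with diagonal matrices, and write
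$$\lambda_j=e^{2p_j},\qquad S=e^p,\qquad\Gamma=(1+S^2)^{1/2},\qquad\Lambda=(e^{-2u}+e^{-2v}S^2)^{1/2}.$$
For $p\in\mathbb R^n$ and $\rho,T\in\mathrm U(n)$ define
$$K(p,\rho,T)=\begin{pmatrix}\rho\Gamma&\rho S\\S&\Gamma\end{pmatrix}\begin{pmatrix}e^{-v}&\alpha\\0&e^v\end{pmatrix},\qquad\alpha=S^{-1}(\Lambda T-e^v\Gamma).\tag{5}$$

For $p\in P$ and $j\ne k$ let $F_{jk}=\sinh(p_j-p_k-\frac x2)/\sinh(p_j-p_k)$, which is nonnegative. Define
$$\theta_{jj}=\prod_{m\ne j}(F_{jm}F_{mj})^{1/2},\qquad\theta_{jk}=\frac{\sinh(x/2)}{\sinh(p_k-p_j)}\prod_{m\ne j,k}(F_{jm}F_{mk})^{1/2}\quad(j\ne k),\tag{6}$$
$$r_j=\Big[\frac{1-t}{1-t^n}\prod_{m\ne j}\frac{\lambda_m-t\lambda_j}{\lambda_m-\lambda_j}\Big]^{1/2}.$$
Lemma 2 shows that $\theta$ is orthogonal and $|r|=1$.

For a unit vector $s=(s',s_n)\in\mathbb C^n$ with $s_n\ge0$ put
$$R(s)=\begin{pmatrix}1-\dfrac{s's'^\dagger}{1+s_n}&s'\\-s'^\dagger&s_n\end{pmatrix}.$$
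This matrix rotates the span of $(s',0)$ and $\mathbf e_n$, and fixes its orthogonal complement. Thus $R(s)\in\mathrm{SU}(n)$ and $R(s)\mathbf e_n=s$. Set $\kappa=R(w)$ and $\zeta=R(r)$.

**Theorem** (Fehér–Görbe). *The matrix*
$$\hat K(z)=K\big(p,\ \kappa\sigma\zeta^{-1}\sigma^{-1},\ \sigma e^{iq}\theta^{-1}\sigma^{-1}\big)$$
*depends only on $z$, is smooth on $\hat M$, and lies in $Z$. The group $G_\mu/\mathbb Z_{2n}$ acts freely on $Z$, and $\pi\circ\hat K\colon(\hat M,\hat\omega)\to(M,\omega_M)$ is a symplectomorphism.*

This is exactly the map of [FG, Theorem 3.6]. Our $p,q,z_0,\sigma$ are called $\hat p,\hat q,z_n,\sigma_+$ there.

## 3. The normal form

To avoid tracking determinants, define $\tilde Z\subset\mathrm{GL}(2n,\mathbb C)$ like $Z$, but with $g_L,g_R\in\mathrm U(n,n)$. Then $Z=\{K\in\tilde Z:\det K=1\}$. Call any pair (3) with unitary blocks a *gauge transformation*.

If a gauge transformation relates two points of $Z$, then $\det\eta_L=\det\eta_R$, so multiplying both matrices by a common phase puts the pair in $G_\mu$. Gauge equivalence on $Z$ is therefore the same as $G_\mu$-equivalence.

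**Lemma 1.** *Gauge transformations preserve $\tilde Z$. Moreover:*

(a) *Every point of $\tilde Z$ is gauge equivalent to some $K(p,\rho,T)$ with $p_1\ge\dots\ge p_n$.*

(b) *$K(p,\rho,T)\in\tilde Z$ if and only if*
$$T^{-1}S^2T=tS^2+yy^\dagger,\qquad\text{where }y=\sqrt c\,S\rho^{-1}w.\tag{7}$$

(c) *Let $p,p'\in P$. A gauge transformation sends $K(p,\rho,T)$ to $K(p',\rho',T')$ if and only if $p'=p$, the blocks $l_2,h_1,h_2$ all equal one diagonal matrix $\tau$, and*
$$\rho'=l_1\rho\tau^{-1},\qquad T'=\tau T\tau^{-1}.$$

*Proof.* A gauge transformation preserves the form of the factorization $K=g_Lb_R^{-1}$ required in (2), acting by
$$g_L\mapsto\eta_Lg_L\eta_R^{-1},\qquad\alpha\mapsto h_1\alpha h_2^{-1}.\tag{8}$$
The other required factorization exists if and only if $H=KJK^\dagger$ equals
$$b_LJb_L^\dagger=\begin{pmatrix}e^{2u}\nu\nu^\dagger-\chi\chi^\dagger&-e^{-u}\chi\\-e^{-u}\chi^\dagger&-e^{-2u}\end{pmatrix}$$
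for some $\chi$. This prescribes exactly $H_{22}$ and its Schur complement, so it is equivalent to
$$H_{22}=-e^{-2u},\qquad(H^{-1})_{11}=e^{-2u}(\nu\nu^\dagger)^{-1}.\tag{9}$$
Both conditions are gauge invariant, because $H\mapsto\eta_LH\eta_L^{-1}$.

(a) By (8) and the Cartan decomposition, we may assume that $g_L=\left(\begin{smallmatrix}\rho\Gamma&\rho S\\S&\Gamma\end{smallmatrix}\right)$ with $S_1\ge\dots\ge S_n\ge0$. The bottom block row of $K$ is then
$$(C,D)=(e^{-v}S,\ S\alpha+e^v\Gamma).$$
The first condition in (9) reads $DD^\dagger=\Lambda^2$, that is, $D=\Lambda T$ with $T$ unitary. If $S_n=0$, the $(n,n)$ entry of this condition gives $e^{2v}=e^{-2u}$, which is excluded. So $S=e^p$ for some $p$, and $K=K(p,\rho,T)$.

(b) It remains to impose the second condition in (9). The first block column of $K^{-1}=b_Rg_L^{-1}$ has entries
$$A_1=(e^v\Gamma+\alpha S)\rho^{-1}=S^{-1}\Lambda TS\rho^{-1},\qquad A_2=-e^{-v}S\rho^{-1}.$$
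Since $S^{-2}\Lambda^2=e^{-2u}S^{-2}+e^{-2v}$, we get
$$(H^{-1})_{11}=A_1^\dagger A_1-A_2^\dagger A_2=e^{-2u}\rho\,ST^{-1}S^{-2}TS\,\rho^{-1}.$$
The condition is therefore $T^{-1}S^2T=S\rho^{-1}\nu\nu^\dagger\rho S$. By (1), this is (7).

(c) Sufficiency follows from (8). Conversely, the bottom blocks of $g_L$ give $l_2Sh_1^{-1}=S'$ and $l_2\Gamma h_2^{-1}=\Gamma'$. Uniqueness of the polar decomposition gives $h_1=l_2=h_2=:\tau$, so $S'=\tau S\tau^{-1}$. Both $S$ and $S'$ have strictly decreasing diagonals. Hence $S'=S$ and $\tau$ is diagonal. The formulas for $\rho'$ and $T'$ follow from (8). ∎

## 4. Solving the constraint

**Lemma 2.** *For $p\in P$, the vector $r$ has length one and $\theta$ is orthogonal. The matrices*
$$K_0(p,e^{iq})=K(p,\ \kappa\zeta^{-1},\ e^{iq}\theta^{-1}),\qquad(p,e^{iq})\in P\times\mathbb T^n,$$
*lie in $Z$, and every $G_\mu$-orbit in $Z$ contains one of them.*

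*Proof.* Put $V_j=\prod_{m\ne j}F_{jm}^{1/2}$ and $W_k=\prod_{m\ne k}F_{mk}^{1/2}$. The identity
$$\lambda_k-t\lambda_j=2\sqrt t\,e^{p_j+p_k}\sinh(p_k-p_j+x/2)$$
gives $(\lambda_k-t\lambda_j)/(\lambda_k-\lambda_j)=\sqrt t\,F_{jk}$. So $r_j$ is a positive constant times $V_j$, and (6) becomes
$$\theta_{jk}=\frac{(1-t)\,e^{p_j+p_k}\,V_jW_k}{\lambda_k-t\lambda_j}\qquad\text{whenever }\lambda_k\ne t\lambda_j.\tag{10}$$

Let $a=\sqrt c\,Sr$, so that $a_j^2=(1-t)t^{-(n-1)/2}\lambda_jV_j^2$. Comparing residues gives
$$f(\xi):=\prod_m\frac{\xi-\lambda_m}{\xi-t\lambda_m}=1-\sum_j\frac{a_j^2}{\xi-t\lambda_j}.\tag{11}$$
At $\xi=0$ this reads $t^{-n}=1+(t^{-n}-1)|r|^2$. Hence $|r|=1$.

For $p\in P^\circ$ let $\psi_k=(\lambda_k-tS^2)^{-1}a$. Since $f(\lambda_k)=0$, we have $a^\dagger\psi_k=1$, and so $(tS^2+aa^\dagger)\psi_k=\lambda_k\psi_k$. Differentiating both expressions in (11) gives
$$|\psi_k|^{-2}=1/f'(\lambda_k)=(1-t)t^{(n-1)/2}\lambda_kW_k^2.$$
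By (10), the $k$-th column of $\theta$ is $\psi_k/|\psi_k|$. The eigenvalues $\lambda_k$ are distinct, so
$$\theta\in\mathrm O(n),\qquad\theta S^2\theta^{-1}=tS^2+aa^\dagger.\tag{12}$$
By continuity, (12) holds on all of $P$.

The matrix $\rho_0=\kappa\zeta^{-1}\in\mathrm{SU}(n)$ sends $r$ to $w$. So for $\rho=\rho_0$ we have $y=a$, and by (12) equation (7) says that $T\theta$ commutes with $S^2$. Since also $\det K(p,\rho_0,T)=1$, we obtain
$$K(p,\rho_0,T)\in Z\iff T=e^{iq}\theta^{-1}\text{ for some }e^{iq}\in\mathbb T^n.\tag{13}$$

Now take any point of $Z$ and bring it to the form $K(p,\rho,T)$ of Lemma 1(a). By (7), a rank-one perturbation of $tS^2$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Interlacing gives
$$\lambda_{j+1}\le t\lambda_j,\qquad\text{that is,}\qquad p\in P.$$
Taking characteristic polynomials in (7) gives $f(\xi)=1-\sum_j|y_j|^2/(\xi-t\lambda_j)$. By (11), $|y_j|=a_j$. So $\tau\rho^{-1}w=r$ for some diagonal unitary $\tau$, and $l_1=\rho_0\tau\rho^{-1}$ fixes $w$. By Lemma 1(c), our point is gauge equivalent to $K(p,\rho_0,\tau T\tau^{-1})$. Now apply (13). ∎

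## 5. The global cross-section

**Lemma 3.** *The map $\hat K$ is well defined and smooth, and $\hat K(z)$ is $G_\mu$-equivalent to $K_0(p,e^{iq})$. The map $\pi\circ\hat K$ is bijective, and $G_\mu/\mathbb Z_{2n}$ acts freely on $Z$.*

*Proof.* Put $\hat r=\sigma r$ and $\hat T=\sigma e^{iq}\theta^{-1}\sigma^{-1}$. Since $\sigma_n=1$, we have $\sigma\zeta\sigma^{-1}=R(\hat r)$. Thus
$$\hat K=K(p,\ \kappa R(\hat r)^{-1},\ \hat T),\qquad\hat T_{kj}=\sigma_{k-1}\,\theta_{jk}\,\bar\sigma_j.$$

Write $\approx$ for equality up to a positive factor that is a smooth function of $p$ near $P$. Such a factor is also a smooth function of $z$. We have $F_{jk}\approx1$ for $k\ne j+1$, and $F_{j,j+1}\approx\sinh(|z_j|^2)\approx|z_j|^2$. Hence $V_j\approx|z_j|$ for $j<n$, $V_n\approx1$, and $W_k\approx|z_{k-1}|$ for all $k$. Using (6) for $k=j+1$ and (10) otherwise, we find
$$\hat r_j\approx z_j\ \ (j<n),\qquad\hat r_n\approx1,\qquad\hat T_{kj}\approx\begin{cases}z_{k-1}\overline{\hat r_j},&k\le j,\\-1,&k=j+1,\\-z_{k-1}\overline{\hat r_j},&k>j+1.\end{cases}\tag{14}$$
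So $\hat K$ is a well-defined smooth function of $z$.

The matrix $l_1=\kappa\sigma\kappa^{-1}$ fixes $w$. Lemma 1(c), with this $l_1$ and $\tau=\sigma$, shows that $\hat K(z)$ is gauge equivalent to $K_0(p,e^{iq})$. It has determinant one, so it lies in $Z$. By Lemma 2, $\pi\circ\hat K$ is surjective.

Suppose an element of $G_\mu$ sends $\hat K(z)$ to $\hat K(z')$. By Lemma 1(c), $p'=p$ and $\hat T(z')=\tau\hat T(z)\tau^{-1}$. The entries $\hat T_{j+1,j}$ are nonzero and depend only on $p$, so $\tau$ is scalar. The last column, $\hat T_{kn}\approx z_{k-1}$, then gives $z'=z$. This proves injectivity.

Finally, the relation $\rho=l_1\rho\tau^{-1}$ gives $l_1=\tau$, so the element lies in $\mathbb Z_{2n}$. Since every orbit meets the image of $\hat K$, this proves freeness. ∎

## 6. The symplectic form

**Lemma 4.** *On $P^\circ\times\mathbb T^n$ we have $K_0^*\omega=\sum_kdq_k\wedge dp_k$.*

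The proof uses only that $K_0$ takes values in $Z$, and that $\kappa\zeta^{-1}$ and $\theta$ are real, smooth functions of $p$.

*Proof.* Pull all forms back by $K_0$. The invariant pairing $\langle A,A'\rangle=\operatorname{Im}\operatorname{tr}AA'$ vanishes on $\mathfrak{su}(n,n)$ and on the Lie algebra of $B$. Differentiating the two factorizations gives
$$dK=\gamma_LK-K\beta_R=\beta_LK-K\gamma_R.\tag{15}$$
Hence $\beta_L-\gamma_L=K(\gamma_R-\beta_R)K^{-1}$. Pairing each side with its own value on a vector field $X$ gives
$$\langle\beta_L(X),\gamma_L\rangle+\langle\gamma_L(X),\beta_L\rangle=\langle\beta_R(X),\gamma_R\rangle+\langle\gamma_R(X),\beta_R\rangle.$$
Take $X=\partial/\partial q_k$. The factor $g_L$ in (5) does not depend on $q$, so $\gamma_L(X)=0$. Therefore
$$\iota_X\omega=\tfrac12\big(\langle\beta_L(X),\gamma_L\rangle+\langle\beta_R(X),\gamma_R\rangle-\langle\gamma_R(X),\beta_R\rangle\big)=\langle\beta_R(X),\gamma_R\rangle.\tag{16}$$

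The bottom block row of $K_0$ is $(C,D)=(e^{-v}e^p,\ \Lambda e^{iq}\theta^{-1})$. Let $E_k$ be the $k$-th diagonal matrix unit. By (2) and (5), the only nonzero block of $\beta_R(X)$ is the upper right one,
$$-e^v\,\partial\alpha/\partial q_k=-iE_kC^{-1}D.$$
Write $\gamma_{ij}$ for the blocks of $\gamma_R$. By (2), the bottom block row of $\beta_L$ vanishes. So the lower left block of $dK=\beta_LK-K\gamma_R$ reads $dC=-C\gamma_{11}-D\gamma_{21}$, that is,
$$-C^{-1}D\gamma_{21}=dp+\gamma_{11}.$$
Since $\gamma_{11}$ is anti-Hermitian, (16) becomes
$$\iota_X\omega=\operatorname{Im}\operatorname{tr}\big(iE_k(dp+\gamma_{11})\big)=dp_k.$$

Thus the form $\delta=K_0^*\omega-\sum_kdq_k\wedge dp_k$ involves only the differentials $dp_j$. It is closed, so its coefficients do not depend on $q$. It therefore suffices to show that its pullback to the slice $q=0$ vanishes.

On that slice $K_0$ is real. Both $\mathrm{SU}(n,n)$ and $B$ are stable under complex conjugation, so by uniqueness all four factors of $K_0$ are real. Since $\omega$ is the imaginary part of a trace, it vanishes on the slice. So does $\sum_k dq_k\wedge dp_k$. Hence $\delta=0$. ∎

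**Proof of the Theorem.** By Lemma 3, the action is free, $(M,\omega_M)$ is a symplectic manifold of dimension $2n$, and $\pi\circ\hat K$ is a smooth bijection. On the dense open set $P^\circ\times\mathbb T^n\subset\hat M$ this map equals $\pi\circ K_0$. Lemma 4 and (4) give $(\pi\circ\hat K)^*\omega_M=\hat\omega$ there, and hence everywhere by continuity. Since $\hat\omega$ is nondegenerate and the dimensions agree, $\pi\circ\hat K$ is a local diffeomorphism. Being bijective, it is a symplectomorphism. ∎
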